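\documentclass[twoside,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\title{The Maximum Rate of Multi-group ML Decodable\\ Square Space-Time Block Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the optimal tradeoff between rate and maximum likelihood (ML) decoding complexity is determined for full diversity, multi-group ML decodable, square space-time block codes (STBCs). Rajan and Rajan found this tradeoff for Clifford unitary weight designs whose group size is a power of two, and left the general case open. Here no restriction is placed on the weight matrices. For every number $N$ of transmit antennas and every number $g\geq2$ of groups, all the possible group sizes are characterized, and the maximum rate is obtained in closed form. It is always attained by a block diagonal design with unitary weight matrices. The Clifford unitary weight rate turns out to be optimal exactly when $N$ is below an explicit threshold, and the high rate codes of Natarajan and Rajan are asymptotically optimal. The paper then turns to non-square STBCs, for which the maximum rate is found for two groups and any delay, and for $g$ groups and any delay of at least $gN$. Finally, the lower bound $N^2+1$ of Berhuy, Markin and Sethuraman on the decoding exponent of full rate fast decodable STBCs is replaced by the exact value, which is asymptotic to $7N^2/4$.
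\end{abstract}

\section{Introduction}
\label{sec1}

The cost of ML decoding is one of the main obstacles to the use of high rate STBCs. Orthogonal designs \cite{TJC,TiH} allow every real symbol to be decoded by itself, but the rate of the square ones falls quickly with the number $N$ of transmit antennas. Multi-group ML decodable STBCs \cite{KaR} relax this requirement: the real symbols are split into $g$ groups of $\lambda$ symbols, and each group is decoded separately. Rajan and Rajan \cite{RaR} asked for the maximum rate of a full diversity STBC of this kind. Using extended Clifford algebras, they answered the question for Clifford unitary weight designs (CUWDs) with $\lambda$ a power of two. The maximum rate in that class is $g/2^{\lfloor(g-1)/2\rfloor}$ real dimensions per channel use (dpcu) \cite[Theorem 6]{RaR}. They pointed out that a two-group code for four antennas \cite{YGT} exceeds this rate, and listed the tradeoff for general codes as an open problem.

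Later work has followed two directions. The first is the construction of codes of higher rate. Two-group codes with $\lambda=N^2/4+1$ were given by Srinath and Rajan \cite{SrR} for $N$ a power of two, and by Ren et al.\ \cite{Ren} for even $N$; the latter paper also treats larger delays. Natarajan and Rajan \cite{NaR} constructed square codes for every $g$, with rate asymptotic to $N/(g2^{g-2})$ dpcu. The second direction is upper bounds. For unitary weight matrices and $N$ a power of two, the maximum rate was found for $\lambda=2$ by Karmakar, Srinath and Rajan \cite{KSR}, and for $\lambda=3,4$ by Bavirisetti and Rajan \cite{BaR}, who left general $\lambda$ and general $g$ open. Ismail, Fiorina and Sari \cite{IFS} searched a class of $4\times4$ unitary weight codes exhaustively. For arbitrary invertible weight matrices, Berhuy, Markin and Sethuraman \cite{BMS} bounded the number of groups, and showed that all the groups but a smallest one together hold at most $N^2$ symbols. For large $N$ this gives roughly $\lambda\leq N^2/(g-1)$, while the codes of \cite{NaR} have roughly $\lambda=N^2/(g^22^{g-2})$. To our knowledge this gap has not been closed for any $g$.

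The present paper closes it for all $g$ and all $N$. Its contributions are the following.
\begin{itemize}
\item All the vectors of group sizes that occur in full diversity $g$-group ML decodable square STBCs are characterized (Theorem \ref{thm_region}). The codes are built in Section \ref{sec2}. The converse is proved in Section \ref{sec3} for $g\geq3$, and by a different method in Section \ref{sec4} for $g=2$.
\item The maximum rate is determined (Theorem \ref{thm_rate}). Such codes exist only when $N=m2^{\lfloor(g-1)/2\rfloor}$ for an integer $m$. With $k=\lfloor m/g\rfloor$, the largest common group size is then
\[
\lambda=\begin{cases}
m+(k-1)\max\{0,\,k+1-g\}, & g\text{ even},\\
m+k+(k-1)\max\{0,\,2k+1-g\}, & g\text{ odd},
\end{cases}
\]
and the maximum rate is $g\lambda/N$ dpcu. The first term $m$ corresponds to the CUWD rate. The same formula holds for unitary weight designs, which answers both questions left open in \cite{BaR}.
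\item For non-square STBCs of delay $T$, the maximum rate is found when $g=2$ and when $T\geq gN$ (Theorem \ref{thm_delay}).
\item The least decoding exponent of a full rate fast decodable STBC, in the sense of \cite{BMS}, is found for every $N$ (Theorem \ref{thm_fast}). These four theorems are in Section \ref{sec5}.
\end{itemize}

\subsection{Notation}
We write $\imath=\sqrt{-1}$, $x^+=\max\{x,0\}$, and $A^H$ for the conjugate transpose of $A$. The complex $n\times n$ matrices form the algebra $M_n$, and the Hermitian ones form the real space $\cH_n$ of dimension $n^2$. A $*$-algebra is a complex subalgebra of $M_n$ which contains $I$ and is closed under $A\mapsto A^H$. Its commutant is indicated by a prime. Dimensions of algebras are taken over $\C$, and other dimensions over $\R$ unless stated otherwise. Throughout, $g\geq2$, $T\geq N$, and
\begin{equation}
\label{eqn_s}
s_g=2^{\lfloor(g-1)/2\rfloor},\qquad
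\eps=\begin{cases}1,& g\text{ even},\\ 2,& g\text{ odd},\end{cases}
\qquad\text{so that}\quad s_g^2=\eps\,2^{g-2}.
\end{equation}

\section{Multi-group ML Decodable STBCs and Block Diagonal Designs}
\label{sec2}

Subsection \ref{subsec2_1} restates the maximum rate problem in terms of subspaces of matrices. Subsection \ref{subsec2_2} describes the designs that will later be shown to be optimal.

\subsection{STBCs and Orthogonal Systems}
\label{subsec2_1}

Two matrices $A,B\in\C^{T\times N}$ are called \emph{orthogonal} if $A^HB+B^HA=0$. When $B$ is square and invertible, multiplying by $(B^{-1})^H$ on the left and $B^{-1}$ on the right shows, as in \cite{BMS}, that
\begin{equation}
\label{eqn_skew}
A\text{ and }B\text{ are orthogonal}\iff AB^{-1}\text{ is skew-Hermitian}.
\end{equation}
Two sets are orthogonal if each member of one is orthogonal to each member of the other. The next definition is that of \cite{RaR}, except that the groups may have different sizes.

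\begin{defn}
A STBC $\mathscr{C}\subset\C^{T\times N}$ is \emph{$g$-group ML decodable} if $\mathscr{C}=\mathscr{C}_1+\dots+\mathscr{C}_g$, where the $\mathscr{C}_i$ are finite sets of at least two matrices whose real spans $V_i$ are pairwise orthogonal. The \emph{group sizes} are $\lambda_i=\dim V_i$, the \emph{weight matrices} are bases of the $V_i$, and the \emph{rate} is $\sum_i\lambda_i/T$ dpcu. The code has \emph{full diversity} if the difference of any two distinct codewords has rank $N$.
\end{defn}

The sum of the $V_i$ is direct, since they are perpendicular for the inner product $\mathrm{Re}\,\mathrm{Tr}(A^HB)$. A rate of $2$ dpcu is one complex symbol per channel use.

\begin{defn}
An \emph{orthogonal system} of size $T\times N$ is a tuple $(V_1,\dots,V_g)$ of pairwise orthogonal real subspaces of $\C^{T\times N}$, each of which contains a matrix of rank $N$.
\end{defn}

The scaling argument in the following lemma is that of \cite[Theorem 1]{NaR}.

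\begin{lem}
\label{lem_div}
A full diversity $g$-group ML decodable $T\times N$ STBC with group sizes $\lambda_1,\dots,\lambda_g\geq1$ exists if and only if there is an orthogonal system of size $T\times N$ with $\dim V_i\geq\lambda_i$ for all $i$.
\end{lem}
\begin{proof}
Given the code, two codewords that differ only in the $i$-th group have a difference of rank $N$ lying in $V_i$. Conversely, the matrices of rank $N$ are dense in each $V_i$, so we can choose $\lambda_i$ linearly independent ones. Call all the chosen matrices $A_1,\dots,A_K$. Consider the codewords $\sum_l x_l\theta_lA_l$, where the $x_l$ range independently over a finite set of at least two real numbers. For each nonzero difference $\delta$ of symbol vectors, put $\Delta=\sum_l\delta_l\theta_lA_l$. Then $\det(\Delta^H\Delta)$ is a polynomial in $\theta\in\R^K$ which is nonzero at some coordinate vector. Any $\theta$ outside the zero sets of these finitely many polynomials gives full diversity.
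\end{proof}

Let $\Lambda(T,N,g)$ be the largest $\lambda$ for which there is a full diversity $g$-group ML decodable $T\times N$ STBC with all group sizes equal to $\lambda$, and let it be $0$ if there is none. The maximum rate asked for in \cite{RaR} is $g\Lambda(T,N,g)/T$ dpcu. For square codes we write $\Lambda(N,g)=\Lambda(N,N,g)$.

\subsection{Block Diagonal Designs}
\label{subsec2_2}

We need the classical result on square orthogonal designs.

\begin{lem}[\cite{Eck,TiH}]
\label{lem_hr}
There exist $r$ pairwise orthogonal unitary $n\times n$ matrices if and only if $s_r=2^{\lfloor(r-1)/2\rfloor}$ divides $n$.
\end{lem}

\begin{defn}
An \emph{allocation} of a positive integer $m$ is a decomposition $m=k_1+\dots+k_B$ into positive integers, called parts, in which each part $k_b$ is given an owner $o(b)\in\{1,\dots,g\}$. Its \emph{yield} is the vector $(y_1,\dots,y_g)$ with
\begin{equation}
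\label{eqn_yield}
y_i=B+\sum_{b:\,o(b)=i}(\eps k_b^2-1).
\end{equation}
The allocation \emph{covers} $(\lambda_1,\dots,\lambda_g)$ if $\lambda_i\leq y_i$ for all $i$.
\end{defn}

Thus a part $k$ contributes $\eps k^2$ to its owner and $1$ to every other group. When allocations are concatenated, their yields add.

\begin{prop}
\label{prop_cons}
For every allocation of $m$ there is an orthogonal system of size $ms_g\times ms_g$ with $\dim V_i=y_i$, in which every $V_i$ is spanned by unitary matrices.
\end{prop}
\begin{proof}
Since $s_{g+\eps-1}=s_g$, Lemma \ref{lem_hr} provides pairwise orthogonal unitary $s_g\times s_g$ matrices $F_1,\dots,F_{g+\eps-1}$. For a single part $k$ owned by $i$, let $V_j=\R\,(F_j\otimes I_k)$ for $j\neq i$, and let
\[
V_i=F_i\otimes\cH_k\quad(g\text{ even}),\qquad
V_i=F_i\otimes\cH_k+F_{g+1}\otimes\cH_k\quad(g\text{ odd}).
\]
These spaces are pairwise orthogonal, because for $p\neq q$ and $H\in\cH_k$,
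\[
(F_p\otimes H)^H(F_q\otimes I)+(F_q\otimes I)^H(F_p\otimes H)=(F_p^HF_q+F_q^HF_p)\otimes H=0.
\]
For odd $g$ the two summands of $V_i$ are perpendicular for $\mathrm{Re}\,\mathrm{Tr}(A^HB)$. Hence $\dim V_i=\eps k^2$ for both parities. The space $\cH_k$ is spanned by the unitary matrices $I$ and $I-2xx^H$ with $\|x\|=1$, so every $V_j$ is spanned by unitary matrices.

For several parts, place the corresponding systems on the diagonal, with independent variables in different blocks. Orthogonality is preserved and the dimensions add. Unitary matrices still span, since $2\,\mathrm{diag}(U,0)=\mathrm{diag}(U,W)+\mathrm{diag}(U,-W)$.
\end{proof}

The idea of joining diagonal blocks, in each of which only one group is large, is due to Natarajan and Rajan \cite{NaR}, whose codes have one block for each group. When all the parts equal $1$ and $g$ is even, one gets the block diagonal form of the CUWDs in \cite{RaR}. The main work of this paper is to prove that no design does better than a mixture of such blocks.

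\begin{eg}
\label{eg_five}
Let $g=2$ and $N=5=2+2+1$, where each group owns one of the parts equal to $2$. With $F_1=1$ and $F_2=\imath$, the design is
\[
\mathrm{diag}\big(H_1+\imath x_2I_2,\ x_1I_2+\imath H_2,\ z_1+\imath z_2\big).
\]
The $j$-th group consists of $H_j\in\cH_2$ and $x_j,z_j\in\R$. So $\lambda=6$ and the rate is $12/5$ dpcu.
\end{eg}

\section{Upper Bound for Three or More Groups}
\label{sec3}

In this section $T=N$ and $g\geq3$. Subsection \ref{subsec3_1} attaches commuting $*$-algebras and a family of Clifford type unitary matrices to an arbitrary orthogonal system. Subsection \ref{subsec3_2} bounds their dimensions in the irreducible case, and Subsection \ref{subsec3_3} converts this bound into an allocation.

The following standard facts will be used. A $*$-algebra is a direct sum of full matrix algebras, one for each minimal central projection. Every $*$-automorphism of $M_k$ is conjugation by a unitary matrix. Commuting $*$-algebras isomorphic to $M_k$ and $M_l$ generate one isomorphic to $M_{kl}$. If a $*$-algebra in $M_n$ is isomorphic to $M_k$, then $k$ divides $n$ and its commutant is $*$-isomorphic to $M_{n/k}$.

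\subsection{Commuting Algebras of an Orthogonal System}
\label{subsec3_1}

\begin{defn}
A \emph{frame} on $\C^n$ consists of $*$-algebras $\cM_1,\dots,\cM_g\subset M_n$ and unitary matrices $U_{ij}$, $1\leq i,j\leq g$, with the following properties.
\begin{enumerate}
\item[(F1)] $U_{ij}U_{jl}=U_{il}$ for all $i,j,l$, and $U_{ij}^2=-I$ for $i\neq j$.
\item[(F2)] $\cM_i$ and $\cM_j$ commute elementwise for $i\neq j$.
\item[(F3)] $U_{jl}\cM_iU_{jl}^{-1}=\cM_i$ for all $i,j,l$, and $U_{jl}$ commutes with $\cM_i$ elementwise if $i\notin\{j,l\}$.
\end{enumerate}
It is \emph{irreducible} if no proper nonzero complex subspace is invariant under all the $\cM_i$ and all the $U_{jl}$.
\end{defn}

Note that (F1) implies $U_{ii}=I$, and $U_{ji}=U_{ij}^{-1}=-U_{ij}$ for $i\neq j$.

\begin{lem}
\label{lem_frame}
For every orthogonal system of size $N\times N$ with $g\geq3$, there is a frame on $\C^N$ such that $\dim_\C\cM_i\geq\dim_\R V_i$ for all $i$.
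\end{lem}
\begin{proof}
Fix invertible matrices $E_i\in V_i$ and put $\Gamma_{ij}=E_iE_j^{-1}$. Let $p,l,i$ be distinct and let $B\in V_p$. By \eqref{eqn_skew}, the matrices $BE_l^{-1}$ and $\Gamma_{li}$ and their product $BE_i^{-1}$ are all skew-Hermitian. Therefore
\begin{equation}
\label{eqn_anti}
BE_l^{-1}\text{ anticommutes with }\Gamma_{li}.
\end{equation}

\emph{Step 1: the unitary matrices.} Put $U_{ii}=I$. For $i\neq j$ put $P_{ij}=(-\Gamma_{ij}^2)^{1/2}$, which is positive definite, and $U_{ij}=\Gamma_{ij}P_{ij}^{-1}$. Then $U_{ij}$ is unitary, has square $-I$, and is an odd polynomial in $\Gamma_{ij}$. Also $U_{ji}=U_{ij}^{-1}$. For distinct $i,j,l$, the matrices $\Gamma_{ij}$ and $\Gamma_{jl}$ anticommute by \eqref{eqn_anti}. So $P_{ij}$ and $P_{jl}$ commute with both of them and with each other, and $-\Gamma_{il}^2=\Gamma_{ij}^2\Gamma_{jl}^2$. It follows that $P_{il}=P_{ij}P_{jl}$ and $U_{il}=U_{ij}U_{jl}$. This proves (F1).

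\emph{Step 2: auxiliary algebras.} Let $\cD_i$ be the algebra generated by the matrices $BE_l^{-1}$, where $B\in V_p$ and $p,l,i$ are distinct. Its generators are skew-Hermitian and include invertible matrices, so it is a $*$-algebra. It contains $\Gamma_{jl}$ and $U_{jl}$ whenever $j,l\neq i$. If $p\neq i$, then we can choose $l\notin\{p,i\}$ because $g\geq3$, and write $BE_p^{-1}=(BE_l^{-1})\Gamma_{lp}$. Thus
\begin{equation}
\label{eqn_in}
V_pE_p^{-1}\subset\cD_i\qquad(p\neq i).
\end{equation}
Every $U_{jl}$ normalizes $\cD_i$. Only $U_{ji}=-U_{ij}$ with $j\neq i$ needs to be checked. A generator $Y=BE_l^{-1}$ anticommutes with $U_{li}$, by \eqref{eqn_anti} and Step 1. Since $U_{ji}=U_{jl}U_{li}$, we get $U_{ji}YU_{ji}^{-1}=-U_{jl}YU_{jl}^{-1}\in\cD_i$.

\emph{Step 3: commutation.} Let $A\in V_i$ and $X=AE_i^{-1}$. For every $B\in V_p$ with $p\neq i$,
\[
X^HB=(E_i^{-1})^HA^HB=-(BE_i^{-1})^HA=B\,(E_i^{-1}A).
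\]
Applying this to both $B$ and $E_l$ shows that $X^H$ commutes with each generator $BE_l^{-1}$ of $\cD_i$. As $\cD_i$ is a $*$-algebra, we conclude that
\begin{equation}
\label{eqn_comm}
V_iE_i^{-1}\subset\cD_i'.
\end{equation}

\emph{Step 4: the frame.} Define
\[
\cM_i=\cD_i'\cap\bigcap_{j\neq i}\cD_j.
\]
For $j\neq i$ we have $\cM_j\subset\cD_i$ and $\cM_i\subset\cD_i'$, which gives (F2). Each $U_{jl}$ normalizes all the $\cD_p$ and hence their commutants, and it lies in $\cD_i$ if $i\notin\{j,l\}$. This gives (F3). By \eqref{eqn_in} and \eqref{eqn_comm}, $\cM_i$ contains $V_iE_i^{-1}$. Finally, $V_i\cap\imath V_i=0$: for $A$ in this intersection and $j\neq i$, the matrix $AE_j^{-1}$ is both Hermitian and skew-Hermitian. Therefore $\dim_\C\cM_i\geq\dim_\R V_i$.
\end{proof}

\subsection{Irreducible Frames}
\label{subsec3_2}

The two cases in the next proof correspond to the two types of central simple graded algebras in Wall's classification \cite{Wal}. We give a direct argument.

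\begin{lem}
\label{lem_irr}
If there is an irreducible frame on $\C^n$, then $n=cs_g$ for an integer $c$, and
\[
\prod_{i=1}^g\dim\cM_i\leq\eps c^2.
\]
\end{lem}
\begin{proof}
For $X\in\cM_i$ put $\theta_i(X)=U_{ji}XU_{ji}^{-1}$, where $j\neq i$. By (F1) and (F3), this does not depend on $j$, and $\theta_i$ is a $*$-automorphism of $\cM_i$ whose square is the identity. It permutes the minimal central projections of $\cM_i$. The sum of the projections in an orbit commutes with the whole frame, so it equals $I$ by irreducibility. Hence there is a single orbit, and it has one or two elements.

\emph{Type 1: one element.} Then $\cM_i\cong M_{k_i}$, and $\theta_i$ is conjugation by a unitary $W_i\in\cM_i$. Its square is a scalar, so after rescaling $W_i^2=I$. Put $\cN_i=\cM_i$.

\emph{Type 2: two elements $Q$ and $I-Q$.} Then $\cM_i\cong M_{k_i}\oplus M_{k_i}$, and $\theta_i$ exchanges the summands. Put
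\[
\cN_i=\{X+\theta_i(X):X\in Q\cM_i\}\cong M_{k_i},\qquad W_i=I,\qquad Z_i=2Q-I.
\]
The unitary matrix $Z_i$ has square $I$, commutes with every $\cM_l$, and anticommutes with $U_{ij}$ and $U_{ji}$ for $j\neq i$.

In both cases $\theta_i$ agrees on $\cN_i$ with conjugation by $W_i$, and $\theta_i(W_i)=W_i$. So the $W_i$ commute with one another and with all the $U_{jl}$. The unitary matrices $G_{ij}=W_iW_jU_{ij}$ therefore satisfy (F1), and they commute with every $\cN_l$. The $\cN_l$ together generate a $*$-algebra $\cN\cong M_k$, where $k=k_1\cdots k_g$.

Let $t$ be the number of indices of type 2. Consider the $g+t$ unitary matrices
\[
G_{i1}\quad(1\leq i\leq g),\qquad \imath Z_iG_{i1}\quad(i\text{ of type 2}),
\]
all of which lie in $\cN'$. For any two of them, taken in a suitable order, the first times the inverse of the second has one of the forms
\[
G_{ij},\qquad \imath Z_i,\qquad \imath Z_iG_{ij},\qquad Z_iG_{ij}Z_j\qquad(i\neq j).
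\]
Since $Z_i$ and $Z_j$ commute with each other and anticommute with $G_{ij}$, each of these unitary matrices has square $-I$, and is thus skew-Hermitian. By \eqref{eqn_skew}, we have found $g+t$ pairwise orthogonal unitary matrices in $\cN'\cong M_{n/k}$. Lemma \ref{lem_hr} now shows that $s_{g+t}$ divides $n/k$. In particular $n=cs_g$ for an integer $c$, and
\[
\eps c^22^{g-2}=n^2\geq k^2s_{g+t}^2\geq k^22^{g+t-2}=2^{g-2}\prod_i\dim\cM_i.\qedhere
\]
\end{proof}

\subsection{From Frames to Allocations}
\label{subsec3_3}

\begin{lem}
\label{lem_num}
If $c,d_1,\dots,d_g$ are positive integers with $\prod_id_i\leq\eps c^2$, then some allocation of $c$ covers $(d_1,\dots,d_g)$.
\end{lem}
\begin{proof}
Assume that $d_1\geq d_2\geq\dots\geq d_g$. If $d_2\leq c$, split $c$ into $d_2$ parts $k_b$ and let group 1 own all of them. Then $y_i=d_2\geq d_i$ for $i\geq2$. By the Cauchy--Schwarz inequality,
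\[
y_1=\eps\sum_bk_b^2\geq\eps c^2/d_2\geq d_1.
\]
If $d_2>c$, then $d_1d_2>c^2$, which forces $\eps=2$ and $d_i=1$ for $i\geq3$. From $(d_1-c)(d_2-c)>0$ we get $c(d_1+d_2)<d_1d_2+c^2\leq3c^2$, that is, $(d_1-c)+(d_2-c)<c$. Split $c$ into parts equal to $1$. Let group 1 own $d_1-c$ of them and group 2 the rest. Then $y_1=d_1$, $y_2\geq d_2$, and $y_i=c\geq1$ for $i\geq3$.
\end{proof}

\begin{prop}
\label{prop_three}
For every orthogonal system of size $N\times N$ with $g\geq3$, we have $N=ms_g$ for an integer $m$, and some allocation of $m$ covers $(\dim V_1,\dots,\dim V_g)$.
\end{prop}
\begin{proof}
Take the frame of Lemma \ref{lem_frame}. It is closed under conjugate transposition, so $\C^N$ is a perpendicular direct sum of minimal invariant subspaces $S_a$. On each $S_a$ the frame restricts to an irreducible frame, with algebras $\cM_i^{(a)}$. By Lemmas \ref{lem_irr} and \ref{lem_num}, $\dim_\C S_a=c_as_g$, and some allocation of $c_a$ covers $(\dim\cM_i^{(a)})_i$. Put $m=\sum_ac_a$ and concatenate these allocations. Since
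\[
\dim V_i\leq\dim\cM_i\leq\sum_a\dim\cM_i^{(a)},
\]
the result covers $(\dim V_i)_i$.
\end{proof}

\section{Upper Bound for Two Groups}
\label{sec4}

The argument of Section \ref{sec3} needs a third group. For $g=2$ the problem resembles that of bounding commuting spaces of matrices \cite{Sch,dSP}, where nilpotent matrices cannot be avoided. We therefore study the received signal for a generic channel vector. Subsection \ref{subsec4_1} applies to any $g$ and $T$, and Subsection \ref{subsec4_2} specializes to two groups.

\subsection{Evaluation at a Generic Channel Vector}
\label{subsec4_1}

Fix an orthogonal system of size $T\times N$, and put $\lambda_i=\dim V_i$ and $D=T-N$. Call $v\in\C^N$ \emph{generic} if it maximizes $\dim V_iv$ for every $i$. Maximal rank is the non-vanishing of one of several real polynomials, so the generic vectors form a dense open set. For a generic $v$, put
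\[
X_i=V_iv,\qquad C_i=X_i\cap\imath X_i,\qquad \rho_i=\dim_\R X_i,\qquad c_i=\dim_\C C_i.
\]
Orthogonality gives $\mathrm{Re}(x^Hy)=0$ for $x\in X_i$, $y\in X_j$ and $i\neq j$. As $C_i$ is a complex subspace of $X_i$, it follows that
\begin{equation}
\label{eqn_rho}
\sum_i\rho_i\leq2T,\qquad 2c_i\leq\rho_i,\qquad x^Hy=0\quad(x\in C_i,\ y\in X_j,\ i\neq j).
\end{equation}
The perturbation step that opens the next proof is standard in the study of locally linearly dependent operators; see for example \cite{BrS}.

\begin{lem}
\label{lem_gen}
For a generic $v$ and every $i$,
\begin{align}
\lambda_i&\leq\rho_i+2c_i(N-1),\label{eqn_b1}\\
\lambda_i&\leq\rho_i+2D(N-1)+\big((c_i-D)^+\big)^2.\label{eqn_b2}
\end{align}
\end{lem}
\begin{proof}
Let $K=\{A\in V_i:Av=0\}$, so that $\lambda_i=\rho_i+\dim K$. Choose $A_1,\dots,A_{\rho_i}\in V_i$ such that the $A_lv$ form a basis of $X_i$. Suppose that $Au\notin X_i$ for some $A\in K$ and $u\in\C^N$. For small real $\delta\neq0$, the vectors $A_l(v+\delta u)$ and $Au=\delta^{-1}A(v+\delta u)$ are linearly independent over $\R$. This contradicts the maximality of $\rho_i$. So the column space of every $A\in K$ lies in $X_i$, and being complex, it lies in $C_i$. Since also $Av=0$ and $v\neq0$, we obtain $\dim K\leq2c_i(N-1)$, which is \eqref{eqn_b1}.

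Now take a matrix $E$ of rank $N$ in another $V_j$, and let $r=\dim_\C E^HC_i$. By \eqref{eqn_rho} we have $v^HE^HC_i=0$, so $r\leq N-1$. Also
\[
c_i-r=\dim_\C(C_i\cap\ker E^H)\leq D,
\]
so $r\geq r_0$, where $r_0=(c_i-D)^+$. Consider the map $A\mapsto E^HA$ on $K$. Its values are skew-Hermitian matrices with column space in $E^HC_i$, so its image has dimension at most $r^2$. The members of its kernel have column space in $C_i\cap\ker E^H$ and annihilate $v$, so the kernel has dimension at most $2(c_i-r)(N-1)$. Since $r^2-r_0^2\leq2(r-r_0)(N-1)$ and $c_i-r_0\leq D$,
\[
\dim K\leq r^2+2(c_i-r)(N-1)\leq r_0^2+2(c_i-r_0)(N-1)\leq r_0^2+2D(N-1).
\]
This is \eqref{eqn_b2}.
\end{proof}

\subsection{Two Groups}
\label{subsec4_2}

Put $\tau_i=\rho_i-2c_i=\dim X_i/C_i$. The bound \eqref{eqn_b2} will be sharp enough once $\tau_i\geq2$.

\begin{lem}
\label{lem_two}
Let $g=2$. Either $\min\{\lambda_1,\lambda_2\}\leq2ND+1$, or there is a generic $v$ for which $\tau_1\geq2$ and $\tau_2\geq2$.
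\end{lem}
\begin{proof}
For $A\in V_1$ and $B\in V_2$, let $h_{A,B}(v)=-\imath\,v^HA^HBv$. This is a Hermitian form in $v$, which we regard as a real quadratic polynomial in $2N$ variables. It is zero only if $A^HB=0$. For a fixed generic $v$, it is a real bilinear form in $(A,B)$. By \eqref{eqn_rho} this bilinear form factors through $X_1/C_1\times X_2/C_2$, so its rank is at most $\min\{\tau_1,\tau_2\}$. Hence, if one of the polynomials
\begin{equation}
\label{eqn_minor}
h_{A,B}\,h_{A_0,B_0}-h_{A,B_0}\,h_{A_0,B}\qquad(A,A_0\in V_1,\ B,B_0\in V_2)
\end{equation}
is nonzero, then it is nonzero at some generic $v$, and the second alternative holds.

Suppose that all the polynomials \eqref{eqn_minor} vanish. We claim that, after exchanging the groups if necessary, there is a real linear functional $\alpha$ on $V_1$ such that $A^HB=0$ for all $A\in\ker\alpha$ and $B\in V_2$. If every $h_{A,B}$ is zero, take $\alpha=0$. Otherwise fix $h_0=h_{A_0,B_0}\neq0$. As a real quadratic form, a Hermitian form has an even number of positive squares and an even number of negative squares. A product of two real linear forms has at most one of each. So $h_0$ is irreducible over $\R$.

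By \eqref{eqn_minor}, $h_0$ divides $h_{A,B_0}h_{A_0,B}$ for all $A$ and $B$. Therefore either every $h_{A,B_0}$ or every $h_{A_0,B}$ is a real multiple of $h_0$. By symmetry we may assume that $h_{A,B_0}=\alpha(A)h_0$ for all $A$, where $\alpha$ is linear. Then \eqref{eqn_minor} gives $h_{A,B}=\alpha(A)h_{A_0,B}$, and the claim follows.

Now choose $B\in V_2$ of rank $N$. The columns of every $A\in\ker\alpha$ lie in $\ker B^H$, which has complex dimension $D$. Hence $\lambda_1\leq2ND+1$.
\end{proof}

\begin{prop}
\label{prop_two}
For every orthogonal system $(V_1,V_2)$ of size $N\times N$, some allocation of $N$ covers $(\lambda_1,\lambda_2)$.
\end{prop}
\begin{proof}
Here $D=0$ and $\eps=1$. By \eqref{eqn_skew}, $\lambda_1,\lambda_2\leq N^2$. If one of them equals $1$, then a single part owned by the other group suffices.

Otherwise, Lemma \ref{lem_two} gives a generic $v$ with, say, $\tau_1\geq\tau_2\geq2$. By \eqref{eqn_b2},
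\[
\lambda_i\leq c_i^2+2c_i+\tau_i=(c_i+1)^2+\tau_i-1.
\]
Put $u=\lceil(\tau_1-\tau_2)/2\rceil$. By \eqref{eqn_rho}, $2c_1+2c_2+\tau_1+\tau_2\leq2N$, and hence $c_1+c_2+\tau_2+u\leq N$. Let group 1 own a part $k_1=c_1+1+u$, and let group 2 own a part $k_2=c_2+1$. Split the remainder $N-k_1-k_2\geq\tau_2-2\geq0$ into parts equal to $1$. There are at least $\tau_2$ parts in all. Therefore
\[
y_2\geq(c_2+1)^2+\tau_2-1\geq\lambda_2,\qquad
y_1\geq(c_1+1)^2+2u+\tau_2-1\geq\lambda_1.\qedhere
\]
\end{proof}

\section{Optimal Rate-ML Decoding Complexity Tradeoff}
\label{sec5}

We now combine the construction with the upper bounds. Square STBCs are treated in Subsection \ref{subsec5_1}, non-square STBCs in Subsection \ref{subsec5_2}, and fast decodable STBCs in Subsection \ref{subsec5_3}.

\subsection{Square STBCs}
\label{subsec5_1}

\begin{thm}
\label{thm_region}
Let $g\geq2$. A full diversity $g$-group ML decodable $N\times N$ STBC with group sizes $\lambda_1,\dots,\lambda_g\geq1$ exists if and only if $N=ms_g$ for an integer $m$ and some allocation of $m$ covers $(\lambda_1,\dots,\lambda_g)$. When it exists, its weight matrices can be taken to be unitary.
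\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{lem_div} and Propositions \ref{prop_three} and \ref{prop_two}. Sufficiency follows from Proposition \ref{prop_cons} and Lemma \ref{lem_div}. In the proof of that lemma the $A_l$ can now be chosen unitary, and the factors $\theta_l$ can be absorbed into the signal set.
\end{proof}

The condition $s_g\mid N$ is not new; it also follows from the known bound on the number of anticommuting invertible matrices \cite{ShM}. It remains to optimize over allocations.

\begin{thm}
\label{thm_rate}
Let $g\geq2$, $N=ms_g$ and $k=\lfloor m/g\rfloor$. Then
\begin{equation}
\label{eqn_main}
\Lambda(N,g)=m+(\eps-1)k+(k-1)(\eps k+1-g)^+.
\end{equation}
Thus the maximum rate of a full diversity $g$-group ML decodable $N\times N$ STBC with equal group sizes is $g\Lambda(N,g)/N$ dpcu, and it is attained with unitary weight matrices. If $s_g$ does not divide $N$, there is no such STBC.
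\end{thm}
\begin{proof}
By Theorem \ref{thm_region}, we must maximize $\min_iy_i$ over the allocations of $m$. Put $\sigma=\eps k+1$. We shall use the identity
\begin{equation}
\label{eqn_id}
\eps x^2-1=(x-1)(\eps x+1)+(\eps-1)x.
\end{equation}

\emph{Lower bound.} If $\sigma\leq g$, take $m$ parts equal to $1$, with each group owning at least $k$ of them. Then $y_i\geq m+(\eps-1)k$ for all $i$. If $\sigma>g$, then $k\geq1$. Let each group own one part equal to $k$, and split the remainder $m-gk$ into parts equal to $1$. Then
\[
y_i\geq m-g(k-1)+\eps k^2-1=m+(\eps-1)k+(k-1)(\sigma-g).
\]

\emph{Upper bound.} Consider any allocation. Summing over the parts owned by $i$, put
\[
m_i=\sum k_b,\qquad \ell_i=\sum(k_b-1),\qquad e_i=\sum(\eps k_b^2-1).
\]
Let $L=\sum_i\ell_i$ and $e=\min_ie_i$. There are $m-L$ parts, so $\min_iy_i=m+e-L$. If $k=0$, some group owns no part, so $e=0$ and $\min_iy_i\leq m$, as required.

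Let $k\geq1$. Some group has $m_i\leq k$, and therefore
\begin{equation}
\label{eqn_e}
e\leq\eps k^2-1=(k-1)\sigma+(\eps-1)k.
\end{equation}
We claim that $e\leq\sigma\ell_i+(\eps-1)m_i$ for every $i$. If all the parts owned by $i$ are at most $k$, then \eqref{eqn_id} shows that $e_i$ satisfies this bound. Otherwise $\ell_i\geq k$, and \eqref{eqn_e} gives $e<\sigma k\leq\sigma\ell_i$. Adding the $g$ inequalities, we get
\begin{equation}
\label{eqn_sum}
ge\leq\sigma L+(\eps-1)m.
\end{equation}
If $\sigma\leq g$, this gives $e-L\leq(\eps-1)m/g$. As $e-L$ is an integer, $e-L\leq(\eps-1)k$. If $\sigma>g$, then \eqref{eqn_sum} and \eqref{eqn_e} give
\[
\sigma(e-L)\leq(\sigma-g)e+(\eps-1)m
\leq\sigma\big[(\eps-1)k+(k-1)(\sigma-g)\big]+(\eps-1)(m-gk).
\]
The last term is less than $g$, and so less than $\sigma$. Hence the integer $e-L$ is at most the expression in square brackets.
\end{proof}

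The CUWD rate $g/s_g$ of \cite{RaR} corresponds to $\lambda=m$. The square codes of \cite{NaR} have $\lambda=\eps k^2+g-1$, for $m\geq g$. Comparing these values with \eqref{eqn_main}, and using \eqref{eqn_s}, gives the following.

\begin{cor}
Let $N=ms_g$, and consider all full diversity $g$-group ML decodable $N\times N$ STBCs with equal group sizes.
\begin{enumerate}
\item The CUWD rate is the maximum rate if and only if $m<g^2$ for even $g$, and $m<g$ for odd $g$.
\item If $\eps k+1\geq g$, then $\Lambda(N,g)=\eps k^2+g-1+(m-gk)$. In this range the codes of \cite{NaR} are optimal if and only if $g$ divides $m$.
\item For fixed $g$ and $m\to\infty$, the maximum rate is asymptotic to $N/(g2^{g-2})$ dpcu.
\end{enumerate}
\end{cor}

\begin{eg}
For $g=4$ and even $N\leq30$, no square code exceeds one complex symbol per channel use. For $N=32$ the maximum is $19/16$. Further values are in Table \ref{table_values}. For $g=2$, Theorem \ref{thm_rate} reads
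\begin{equation}
\label{eqn_two}
\Lambda(N,2)=N+\big((\lfloor N/2\rfloor-1)^+\big)^2.
\end{equation}
This equals $N^2/4+1$ for even $N$, and $(N-1)^2/4+2$ for odd $N\geq3$. So the square two-group codes of \cite{YGT,SrR,Ren} with equal group sizes are optimal, as is the code of Example \ref{eg_five}.
\end{eg}

\begin{table}[h]
\caption{Values of $\Lambda(N,g)$. The better of the values from \cite{RaR} and \cite{NaR} is shown in parentheses when it is smaller.}
\label{table_values}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $N=4$ & $N=8$ & $N=16$ & $N=32$ & $N=64$\\
\hline
$g=2$ & 5 & 17 & 65 & 257 & 1025\\
$g=3$ & 2 & 5 (4) & 12 (10) & 53 (52) & 204 (202)\\
$g=4$ & 2 & 4 & 8 & 19 & 67\\
$g=5$ & 1 & 2 & 4 & 9 (8) & 23 (22)\\
$g=6$ & 1 & 2 & 4 & 8 & 16\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{eg}
Theorem \ref{thm_rate} also gives the maximum rate for a prescribed $\lambda$: one takes the largest $g$ with $\Lambda(N,g)\geq\lambda$. Let $N=2^a$ with $a\geq2$, so that $m$ is a power of two. By \eqref{eqn_main}, $\Lambda(N,g)\geq m$, with equality when $m\leq2$. Hence the largest $g$ is $2a$ for $\lambda=2$, and $2a-2$ for $\lambda=3,4$. This recovers the bounds of \cite{KSR} and \cite{BaR}, with full diversity in place of the assumption of unitary weight matrices.
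\end{eg}

\subsection{Non-square STBCs}
\label{subsec5_2}

The estimates of Section \ref{sec4} hold for every delay. They show that, in the following cases, it is optimal to give each group time slots of its own and to share the remaining ones.

\begin{thm}
\label{thm_delay}
\begin{enumerate}
\item If $N\leq T<2N$, then $\Lambda(T,N,2)=2N(T-N)+\Lambda(2N-T,2)$, where the last term is given by \eqref{eqn_two}.
\item If $g\geq2$ and $T=gq+r$ with $q\geq N$ and $0\leq r<g$, then $\Lambda(T,N,g)=2Nq+\lfloor2r/g\rfloor$.
\end{enumerate}
\end{thm}
\begin{proof}
1) Put $D=T-N$ and $n=2N-T\geq1$, so that $T=2D+n$ and $N=D+n$. Let $(W_1,W_2)$ be an optimal system of size $n\times n$. Let $V_1$ and $V_2$ consist, respectively, of the matrices
\[
\begin{bmatrix}Y\\ 0\\ [\,A\ \ 0\,]\end{bmatrix}\quad\text{and}\quad
\begin{bmatrix}0\\ Y\\ [\,B\ \ 0\,]\end{bmatrix},
\qquad Y\in\C^{D\times N},\ A\in W_1,\ B\in W_2.
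\]
These spaces are orthogonal and have dimension $2ND+\Lambda(n,2)$. Taking $Y=[\,0\ \ I_D\,]$ with $A$ and $B$ invertible gives matrices of rank $N$.

For the converse, note that $\Lambda(n,2)\geq1$. By Lemma \ref{lem_two} we may therefore assume that $\tau_1,\tau_2\geq2$ for some generic $v$. By \eqref{eqn_rho}, one of the groups has $\rho_i\leq T$. For this group $c_i\leq\lfloor T/2\rfloor-1$, that is, $c_i-D\leq\lfloor n/2\rfloor-1$. Now \eqref{eqn_b2} and \eqref{eqn_two} give
\[
\lambda_i\leq T+2D(N-1)+\big((\lfloor n/2\rfloor-1)^+\big)^2=2ND+\Lambda(n,2).
\]

2) Give each group its own set of $q$ rows, filled with an arbitrary complex $q\times N$ matrix. This is an orthogonal system with $\dim V_i=2Nq$, since $q\geq N$. If $2r\geq g$, choose $x_1,\dots,x_g\in\C^r$ orthonormal for $\mathrm{Re}(x^Hy)$. Add to $V_i$ the matrix that has $x_i$ in the last $r$ rows of the first column and zeros elsewhere. This preserves orthogonality and raises each dimension by one.

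Conversely, by \eqref{eqn_rho} some group has $\rho_i\leq\lfloor2T/g\rfloor=2q+\lfloor2r/g\rfloor$, and hence $c_i\leq q$. Then \eqref{eqn_b1} gives $\lambda_i\leq2Nq+\lfloor2r/g\rfloor$.
\end{proof}

For even $T$, the two-group codes of \cite{Ren} have $\lambda=T^2/4+1$ when $T<2N$, and $\lambda=TN-N^2+1$ when $T\geq2N$. The optimum exceeds these values by $N(T-N)$ and $N^2-1$, respectively.

\subsection{Full Rate Fast Decodable STBCs}
\label{subsec5_3}

Fast decodable STBCs \cite{BHV} become multi-group decodable once some of the symbols are fixed. We use the formulation of \cite{BMS}, with all matrices transposed. A full rate $N\times N$ design has $2N^2$ invertible weight matrices, linearly independent over $\R$. Suppose that these include $g\geq2$ disjoint, nonempty, pairwise orthogonal sets of sizes $\lambda_1,\dots,\lambda_g$. For a real alphabet $S$, conditioning on the other symbols and searching each group separately costs of the order of $|S|^{\kappa}$ metric evaluations, where
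\[
\kappa=2N^2-\sum_i\lambda_i+\max_i\lambda_i.
\]
We call $\kappa$ the \emph{decoding exponent}. It accounts for one level of conditioning, and not for further savings within a group. It is proved in \cite{BMS} that $\kappa\geq N^2+1$.

\begin{thm}
\label{thm_fast}
The least decoding exponent of a full rate $N\times N$ design is $5$ for $N=2$, is $26$ for $N=4$, and is $2N^2-\Lambda(N,2)$ for every other $N$. In particular, it equals $7N^2/4-1$ for even $N\geq6$.
\end{thm}
\begin{proof}
The spans of the $g$ sets form an orthogonal system. Conversely, any orthogonal system has a basis of invertible matrices, and this extends to a real basis of $M_N$ consisting of invertible matrices. So we must maximize $\mu=\sum_i\lambda_i-\max_i\lambda_i$ over all orthogonal systems. For $g=2$ we have $\mu=\min\{\lambda_1,\lambda_2\}$, whose maximum is $\Lambda(N,2)$.

Let $g\geq3$. Then $N=ms_g$ is even. Take an allocation of $m$ that covers the group sizes, and let $k_1$ be its largest part. We have $\sum_{b\geq2}k_b^2\leq k_1(m-k_1)\leq m^2/4$, and there are at most $m$ parts. Omitting the owner of $k_1$ from the sum of the $y_i$, we get
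\[
\mu\leq\sum_{i\neq o(1)}y_i\leq g-1+\sum_{b\geq2}(\eps k_b^2+g-2)\leq\frac{N^2}{2^g}+(g-2)m+1.
\]
For $g=3$ this is $N^2/8+N/2+1$. For $g\geq4$ it is at most $N^2/16+N+1$, because $g-2\leq s_g$. When $N\geq6$, both expressions are at most $N^2/4+1=\Lambda(N,2)$. For $N=2$ and $N=4$ they give $\mu\leq3$ and $\mu\leq6$, respectively. These two values exceed $\Lambda(N,2)$, and they are attained with $g=4$ and $\lambda=N/2$.
\end{proof}

\section{Discussion}
\label{sec6}

The maximum rate problem of \cite{RaR} has been solved here for all square STBCs. For three or more groups, orthogonality forces the groups into mutually commuting $*$-algebras linked by a Clifford family. For two groups, the bound comes from evaluation at a generic channel vector. In both cases the group sizes of an arbitrary design can be matched by a block diagonal design with unitary weight matrices. The same methods gave the maximum rate in two ranges of non-square codes, and the least decoding exponent of full rate fast decodable codes.

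The following questions are not settled by this paper.
\begin{enumerate}
\item What is $\Lambda(T,N,g)$ when $g\geq3$ and $N<T<gN$? Even deciding whether it is positive is closely related to the existence problem for non-square complex orthogonal designs.
\item Lemma \ref{lem_div} gives full diversity but no control of the coding gain. Which of the optimal rates can be reached with non-vanishing determinants?
\item The distributed STBCs of \cite{RaR} must also be conjugate linear and have row orthogonal relay matrices. Our upper bounds apply to them when the relay matrices are unitary. How much rate do these extra conditions cost?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{TJC} V. Tarokh, H. Jafarkhani and A. R. Calderbank, ``Space-time block codes from orthogonal designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.

\bibitem{TiH} O. Tirkkonen and A. Hottinen, ``Square-matrix embeddable space-time block codes for complex signal constellations,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.

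\bibitem{KaR} S. Karmakar and B. S. Rajan, ``Multigroup-decodable STBCs from Clifford algebras,'' arXiv:cs/0610162.

\bibitem{RaR} G. S. Rajan and B. S. Rajan, ``Multi-group ML decodable collocated and distributed space time block codes,'' arXiv:0712.2384.

\bibitem{YGT} C. Yuen, Y. L. Guan and T. T. Tjhung, ``On the search for high-rate quasi-orthogonal space-time block code,'' \emph{Int. J. Wireless Inf. Networks}, vol. 13, 2006.

\bibitem{SrR} K. P. Srinath and B. S. Rajan, ``High-rate, 2-group ML-decodable STBCs for $2^m$ transmit antennas,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{Ren} T. P. Ren, Y. L. Guan, C. Yuen, E. Gunawan and E. Y. Zhang, ``Group-decodable space-time block codes with code rate $>1$,'' arXiv:1011.3272.

\bibitem{NaR} L. P. Natarajan and B. S. Rajan, ``Asymptotically-optimal, fast-decodable, full-diversity STBCs,'' arXiv:1003.2606.

\bibitem{KSR} S. Karmakar, K. P. Srinath and B. S. Rajan, ``Maximum rate of unitary-weight, single-symbol decodable STBCs,'' arXiv:1101.2516.

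\bibitem{BaR} T. D. Bavirisetti and B. S. Rajan, ``Maximum rate of 3- and 4-real-symbol ML decodable unitary weight STBCs,'' arXiv:1104.5117.

\bibitem{IFS} A. Ismail, J. Fiorina and H. Sari, ``A novel construction of multi-group decodable space-time block codes,'' arXiv:1204.3388.

\bibitem{BMS} G. Berhuy, N. Markin and B. A. Sethuraman, ``Bounds on fast decodability of space-time block codes, skew-Hermitian matrices, and Azumaya algebras,'' arXiv:1405.5966.

\bibitem{Eck} B. Eckmann, ``Gruppentheoretischer Beweis des Satzes von Hurwitz--Radon \"uber die Komposition quadratischer Formen,'' \emph{Comment. Math. Helv.}, vol. 15, 1943.

\bibitem{Wal} C. T. C. Wall, ``Graded Brauer groups,'' \emph{J. Reine Angew. Math.}, vol. 213, 1964.

\bibitem{Sch} I. Schur, ``Zur Theorie der vertauschbaren Matrizen,'' \emph{J. Reine Angew. Math.}, vol. 130, 1905.

\bibitem{dSP} C. de Seguins Pazzis, ``On the sum of the dimension of a matrix subalgebra and its centralizer,'' arXiv:0912.4821.

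\bibitem{BrS} M. Bre\v{s}ar and P. \v{S}emrl, ``On locally linearly dependent operators and derivations,'' \emph{Trans. Amer. Math. Soc.}, vol. 351, 1999.

\bibitem{ShM} D. B. Shapiro and R. Martin, ``Anticommuting matrices,'' \emph{Amer. Math. Monthly}, vol. 105, 1998.

\bibitem{BHV} E. Biglieri, Y. Hong and E. Viterbo, ``On fast-decodable space-time block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

\end{thebibliography}
\end{document}
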